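\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Lines in almost Fermat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each degree $d\ge7$, we construct a two-parameter family of nonsingular
surfaces in $\PP^3$ with $3d^2-8d+8$ lines. Thus, the asymptotic record $3d^2$
of the Fermat surfaces is attained by surfaces that are not rigid. Conversely,
for large~$d$, we show that a nonsingular surface with more than
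$\frac52d^2+4d$ lines in three linear congruences is the Fermat surface or a
member of this family, so that the number of its lines is $3d^2$, $3d^2-4d$,
$3d^2-6d+4$, or $3d^2-8d+8$. We also find all lines in all nonsingular members
of the family.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, the ground field is~$\C$, and $X\subset\PP^3$ is a nonsingular
surface of degree $d\ge3$ with defining polynomial~$F$. The set of lines in~$X$
is denoted by $\Fn X$.

\subsection{Motivation}
Large configurations of lines in quartics are well understood. The maximum is
$64$ \cite{Segre,RS}, the quartics close to this maximum are classified, and
the numbers of lines that occur are separated by gaps~\cite{DIS}.
Degtyarev~\cite{Degtyarev} found much wider gaps for supersingular quartics. In
characteristic~$3$, the Fermat quartic has $112$ lines, and it is followed by a
few families with $58$ lines.

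These classifications rest on the arithmetic of $K3$-surfaces, and much less is
known in higher degrees. One has $|\Fn X|\le11d^2-30d+18$, see~\cite{BR},
whereas for large~$d$ the best known example is the Fermat surface, with $3d^2$
lines. The class studied most thoroughly is that of the surfaces
$\phi(x_0,x_1)=\psi(x_2,x_3)$, see~\cite{CHM,BS}. Besides the Fermat surface,
it contains Rams's surface~\cite{Rams}
\[
x_0x_1(x_0^{d-2}+x_1^{d-2})+x_2x_3(x_2^{d-2}+x_3^{d-2})=0,
\]
which has $3d^2-4d$ lines. Both are isolated examples, and I know of no other
series in the literature with $3d^2-o(d^2)$ lines.

It is natural to ask whether a surface with that many lines has to be rigid,
and whether the gaps observed for quartics persist in large degrees. We answer
the first question in the negative. We answer the second one in the affirmative
for the surfaces most of whose lines, like those of the Fermat surface, lie in
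three linear congruences. This hypothesis is essential for our proofs: we do
not determine the maximal number of lines in an arbitrary surface, nor do we
improve the general upper bound.

\subsection{Principal results}
Put $r:=d-2$, $u:=x_0x_1$, and $v:=x_2x_3$. Given two linear forms
$P=p_1u+p_2v$ and $Q=q_1u+q_2v$, consider the surface
\begin{equation}\label{eq.family}
X_{P,Q}\colon\quad P\cdot(x_0^r+x_1^r)+Q\cdot(x_2^r+x_3^r)=0.
\end{equation}
It is nonsingular if and only if $p_1q_2\ne0$ and the binary form
\begin{equation}\label{eq.D}
D(u,v):=P^2u^r-Q^2v^r
\end{equation}
has no multiple roots (see Lemma~\ref{lem.smooth}). In this case, we call
$X_{P,Q}$ an \emph{almost Fermat surface}. Rams's surface is the case
$p_2=q_1=0$.

\begin{theorem}[see \S\ref{proof.family}]\label{th.family}
Let $d\ge7$ and let $X=X_{P,Q}$ be an almost Fermat surface. With three
exceptions, one has
\begin{enumerate}
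\item $|\Fn X|=3d^2-4d$ if $p_2=q_1=0$;
\item $|\Fn X|=3d^2-6d+4$ if exactly one of $p_2$, $q_1$ vanishes;
\item $|\Fn X|=3d^2-8d+8$ if $p_2q_1\ne0$.
\end{enumerate}
Up to projective equivalence, these surfaces depend on $0$, $1$, and $2$
parameters, respectively. The exceptions are equivalent to the surfaces with
$P=u-\mu v$ and $Q=v-\mu u$, where
\begin{enumerate}\setcounter{enumi}{3}
\item $d=8$ and $\mu=7/3$ or $7/2$; then $|\Fn X|=208$;
\item $d=10$ and $\mu=3/\sqrt2$; then $|\Fn X|=356$.
\end{enumerate}
\end{theorem}

Two recent examples of Yu and Zhu~\cite{YZ}, in which the lines were counted by
computer, belong to this family. One is their pencil of quintics whose general
member has $43=3d^2-8d+8$ lines. The other is their surface of degree~$10$ with
$356$ lines, which is therefore the last exception in the theorem. Thus, the
theorem explains this example and shows that it has no analogues in the family
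in higher degrees.

A \emph{linear congruence} is the set of all lines in $\PP^3$ that meet two
given skew lines, called the \emph{axes}. The lines of the Fermat surface lie
in the three congruences whose axes are the pairs of opposite edges of the
coordinate tetrahedron.

\begin{theorem}[see \S\ref{proof.gap}]\label{th.gap}
There is a constant $d_0$ with the following property. Assume that $d\ge d_0$
and that more than $\frac52d^2+4d$ lines of~$X$ belong to a union of three
linear congruences. Then $X$ is projectively equivalent to the Fermat surface
or to an almost Fermat surface. In particular,
\[
|\Fn X|\in\{3d^2,\ 3d^2-4d,\ 3d^2-6d+4,\ 3d^2-8d+8\},
\]
and all four values occur.
\end{theorem}

The restriction $d\ge d_0$ is needed only to show that the six axes are the
edges of a tetrahedron. If they are known to be so, the classification holds
for all $d\ge3$, see Theorem~\ref{th.tetra}. The coefficient $\frac52$ is
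probably not optimal, but it cannot be made smaller than~$2$, see
Remark~\ref{rem.sharp}.

The Fermat surface remains asymptotically maximal if two more congruences are
allowed.

\begin{theorem}[see \S\ref{proof.five}]\label{th.five}
A union of five linear congruences contains at most $3d^2+O(d^{19/10})$ lines
of~$X$, with an absolute implied constant.
\end{theorem}

\begin{conjecture}
Theorem~\ref{th.gap} holds under the sole assumptions that $d$ is large and
$|\Fn X|>\frac52d^2+4d$.
\end{conjecture}

\subsection{Contents of the paper}
In \S\ref{S.congruences}, we bound the number of lines of~$X$ in one or two
linear congruences and prove Theorem~\ref{th.five}. In \S\ref{S.tetra}, we show
that an abundance of lines in the three congruences of a tetrahedron splits~$F$
into four parts subject to a functional equation; solving it, we obtain
Theorem~\ref{th.gap}. In \S\ref{S.family}, we prove Theorem~\ref{th.family} by
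reducing the search for further lines to a question about pairs of regular
polygons.

\section{Linear congruences}\label{S.congruences}

\subsection{Lines in a nonsingular surface}
Denote by $h$ the class of a plane section of~$X$. We use the following
standard facts. At most $d$ lines of~$X$ lie in a plane or pass through a
point, and at most $2d$ lie in a quadric. For $l\in\Fn X$, one has $l^2=2-d$
and the class $h-l$ is nef. The \emph{Gauss map} $\gamma_l$, sending a point
$p\in l$ to the tangent plane $T_pX\supset l$, is a morphism of degree
$d-1\ge2$ from~$l$ to the pencil of planes through~$l$.

\subsection{One congruence}\label{s.one}
We identify a linear congruence with the pair $\ba=\{a,a'\}$ of its axes and
denote by $\Lambda(\ba)\subset\Fn X$ the set of lines that meet both $a$
and~$a'$. Choose the coordinates so that $a=\{x_2=x_3=0\}$ and
$a'=\{x_0=x_1=0\}$, and write
\begin{equation}\label{eq.components}
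F=F_0+F_1+\ldots+F_d,
\end{equation}
where $F_n$ has degree $d-n$ in $x_0,x_1$ and degree~$n$ in $x_2,x_3$. We call
the polynomials~$F_n$ the \emph{$\ba$-components} of~$F$. They span the same
space as the translates of~$F$ by the group
\[
T(\ba):=\{(x_0:x_1:x_2:x_3)\mapsto(x_0:x_1:\lambda x_2:\lambda x_3)\}\cong\C^*.
\]
The congruence is parametrized by $a\times a'=\PP^1\times\PP^1$, and
$\Lambda(\ba)$ is the set of common zeros of the forms~$F_n$ in this surface.

\begin{lemma}\label{lem.one}
If $F_n\ne0$, then $|\Lambda(\ba)|\le d^2-n(d-n)$. In particular,
$|\Lambda(\ba)|\le d^2$.
\end{lemma}

\begin{proof}
If $F_0\ne0$ and $F_d\ne0$, then $\Lambda(\ba)$ is contained in a $d\times d$
grid. The form~$F_n$ vanishes identically on at most $d-n$ fibers
$\{p\}\times a'$, and it has at most $n$ zeros on any other fiber. Hence, it is
nonzero at $n(d-n)$ or more points of the grid.

Otherwise, we can assume by symmetry that $F_0=0$, so that $a\subset X$. Since
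$X$ is nonsingular along~$a$, we have $F_1=x_2f+x_3g$ with $f,g$ coprime forms
of degree $d-1$ in $x_0,x_1$. Thus, $F_1$ is irreducible. It does not divide a
nonzero form~$F_n$, $n\ge2$, as the degree of the latter in $x_0,x_1$ is too
small. For each such~$n$, B\'ezout's theorem gives
\[
|\Lambda(\ba)|\le(d-1)n+(d-n)=d^2-n(d-n)-(d-n-1)^2-(d-1).
\]
At least one such~$n$ exists, since $X$ is not singular along~$a'$. Therefore,
we also have $|\Lambda(\ba)|\le d^2-(d-1)$, which is the statement for $n=1$.
\end{proof}

\begin{lemma}\label{lem.2d}
A line $l\subset\PP^3$ other than $a$, $a'$ meets at most $2d$ lines of
$\Lambda(\ba)$.
\end{lemma}

\begin{proof}
The lines meeting $a$, $a'$, and~$l$ lie in a nonsingular quadric if $l$ is
skew to both axes, and in a union of two planes otherwise.
\end{proof}

\subsection{Two congruences}
Two congruences $\ba=\{a,a'\}$ and $\bb=\{b,b'\}$ are called \emph{linked} if
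each axis of~$\ba$ meets each axis of~$\bb$. Then the four axes are the sides
of a skew quadrilateral. The only lines meeting all four sides are the two
diagonals. Hence, there is exactly one congruence linked to both $\ba$
and~$\bb$, and the axes of three pairwise linked congruences are the edges of a
tetrahedron.

We need the following special case of the incidence bound of Sheffer, Szab\'o,
and Zahl. Their theorem applies since two irreducible curves of bidegree
$(1,1)$ have at most two common points.

\begin{theorem}[see \cite{SSZ}]\label{th.SSZ}
For each $\epsilon>0$, the number of incidences between $m$ points and $n$
distinct irreducible curves of bidegree $(1,1)$ in $\PP^1\times\PP^1$ is
$O_\epsilon(m^{3/5+\epsilon}n^{4/5}+m+n)$.
\end{theorem}

\begin{proposition}\label{prop.two}
If two distinct congruences $\ba$, $\bb$ are not linked, then
\[
|\Lambda(\ba)|+|\Lambda(\bb)|\le d^2+O(d^{19/10}).
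\]
\end{proposition}

\begin{proof}
First, assume that there is a common axis $a=b$. If $a\not\subset X$, then $a$
meets at most $d^2$ lines of~$X$. At most $2d$ of them are in both congruences,
by Lemma~\ref{lem.2d}, and we are done.

Let $a=b\subset X$. By Lemma~\ref{lem.one}, it suffices to show that one of the
two sets has at most $3d-4$ elements. For $p\in a$, let $l_p$ be the line
joining~$p$ to the point $q(p):=T_pX\cap a'$. Each line of $\Lambda(\ba)$ is of
this form. The line~$l_p$ has contact at least three with~$X$ at~$p$ if and
only if
\[
\sum_{i,j}\frac{\partial^2F}{\partial x_i\partial x_j}(p)\,q_i(p)\,q_j(p)=0,
\]
which is an equation of degree $3d-4$ in~$p$. Thus, if $|\Lambda(\ba)|>3d-4$,
all lines $l_p$ are asymptotic. Since $\gamma_a$ is not constant, the second
fundamental form is nonzero at a general point $p\in a$, and there is at most
one asymptotic line at~$p$ other than~$a$. Therefore, if also
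$|\Lambda(\bb)|>3d-4$, the lines~$l_p$ meet~$b'$ as well. If $a'$ and $b'$ are
skew, these lines sweep a quadric tangent to~$X$ along~$a$, and
$\deg\gamma_a=1$. If $a'$ and $b'$ meet, a general line~$l_p$ passes through
the point $a'\cap b'$, and $\gamma_a$ is constant. Both cases are impossible.

Now, assume that there is no common axis. The $\ba$-components of~$F$ span a
linear subsystem of $|dh|$, whose fixed part~$A$ is supported on the lines of
$\Lambda(\ba)$ and the axes contained in~$X$. Each line $l\in\Lambda(\ba)$ has
multiplicity one in~$A$. Indeed, otherwise all translates of~$X$ by $T(\ba)$
would be tangent to~$X$ along~$l$, so that $\gamma_l$ would be equivariant. As
$T(\ba)$ acts faithfully on both the source and the target, this would imply
$\deg\gamma_l=1$. The multiplicity~$k$ of an axis $a\subset X$ is at most~$d$,
since
\[
k(d-1)=ka\cdot(h-a)\le dh\cdot(h-a)=d(d-1).
\]

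Let $B$ be the similar divisor for~$\bb$. The classes $dh-A$ and $dh-B$ are
nef; hence,
\[
0\le(dh-A)\cdot(dh-B)\le d^3-d\,|\Lambda(\ba)|-d\,|\Lambda(\bb)|+A\cdot B,
\]
and it remains to show that $A\cdot B=O(d^{29/10})$ from above.

By Lemmas~\ref{lem.one} and~\ref{lem.2d}, the axes contribute at most $O(d^2)$
to $A\cdot B$. So do the lines of $\Lambda(\ba)$ that meet $b$ or~$b'$, of
which there are at most $4d$. For any other line $l\in\Lambda(\ba)$, the lines
of the congruence~$\bb$ that meet~$l$ form an irreducible curve
$C_l\subset b\times b'$ of bidegree $(1,1)$. At most two lines~$l$ give the
same curve. Indeed, three such lines would lie, together with $b$ and~$b'$, in
one ruling of a quadric; then $a$ and $a'$ would lie in the other ruling, and
the congruences would be linked. Thus, the remaining part of $A\cdot B$ is at
most twice the number of incidences between the curves~$C_l$ and the points of
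$\Lambda(\bb)$. There are at most $d^2$ of each, and Theorem~\ref{th.SSZ} with
$\epsilon=1/20$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th.five}}\label{proof.five}
We can assume that the congruences $\ba_1,\ldots,\ba_5$ are distinct. By
Lemma~\ref{lem.one} and Proposition~\ref{prop.two}, it suffices to find two
disjoint pairs, neither of which is linked. Four congruences cannot be pairwise
linked; hence, we can assume that $\ba_1$ and $\ba_2$ are not. If two of the
other three are not linked, we are done. Otherwise, each of $\ba_1$, $\ba_2$ is
linked to at most one of $\ba_3,\ba_4,\ba_5$, and we can pair $\ba_1$ and
$\ba_2$ with two distinct congruences among these three. \qed

\section{The congruences of a tetrahedron}\label{S.tetra}

\subsection{Statement and setup}\label{s.setup}
In this section, $\{i,j,k\}=\{1,2,3\}$. Let $\ba_i$ be the congruence with the
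axes $\{x_j=x_k=0\}$ and $\{x_0=x_i=0\}$. Let $T\subset\PP^3$ be the torus
$x_0x_1x_2x_3\ne0$, and put $T_i:=T(\ba_i)\subset T$. A \emph{transversal of
type~$i$} is a line of the congruence $\ba_i$ that is not contained in a face
of the coordinate tetrahedron. In other words, it is the closure of a coset
of~$T_i$. Note that $T_jT_k$ is the kernel of the character
\[
w_i:=\frac{x_0x_i}{x_jx_k}.
\]
Denote by $N_i$ the number of transversals of type~$i$ contained in~$X$.

\begin{theorem}[see \S\ref{proof.tetra}]\label{th.tetra}
If $N_1+N_2+N_3>\frac52d^2$, then, up to permuting and rescaling the
coordinates, $X$ is the Fermat surface or an almost Fermat surface.
\end{theorem}

From now until the end of \S\ref{proof.tetra}, we assume that
$N_1+N_2+N_3>\frac52d^2$. Let
\[
\kappa_i:=\max\,\min\{e_0+e_i,\,e_j+e_k\}\le d/2,
\]
the maximum being taken over the monomials
$x_0^{e_0}x_1^{e_1}x_2^{e_2}x_3^{e_3}$ that occur in~$F$. By
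Lemma~\ref{lem.one},
\begin{equation}\label{eq.Ni}
N_i\le d^2-\kappa_i(d-\kappa_i)\le d^2-\tfrac12d\kappa_i.
\end{equation}
Consequently, $\kappa_1+\kappa_2+\kappa_3<d$.

\subsection{The four corners}

\begin{lemma}\label{lem.corners}
Each monomial of~$F$ has an exponent greater than $d/2$.
\end{lemma}

\begin{proof}
By symmetry, let $e_0\ge e_1\ge e_2\ge e_3$. Then
\[
d>\kappa_1+\kappa_2+\kappa_3\ge(e_2+e_3)+(e_1+e_3)+\min\{e_0+e_3,\,e_1+e_2\}.
\]
The right hand side is the smaller of $d+2e_3$ and $2(d-e_0)$. Hence,
$2(d-e_0)<d$.
\end{proof}

Thus, we can write
\[
F=G_0+G_1+G_2+G_3,
\]
where $G_m$ is the sum of the terms with $e_m>d/2$. Since $X$ is nonsingular,
$F$ has a monomial with $e_m\ge d-1$. Therefore, $G_m\ne0$, and the
multiplicity of~$G_m$ at the $m$-th vertex of the tetrahedron is at most one.

\begin{lemma}\label{lem.ratio}
The rational functions $G_0/G_i$ and $G_j/G_k$ are invariant under~$T_i$.
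\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $G_0/G_1$. Let $G_{m,n}$ be the
$\ba_1$-components of~$G_m$, numbered as in~\eqref{eq.components}. For $n<d/2$
we have $F_n=G_{0,n}+G_{1,n}$, and the other components of $G_0$ and~$G_1$
vanish. It suffices to show that all minors
\[
M:=G_{0,n}G_{1,n'}-G_{0,n'}G_{1,n}
\]
are zero, as then $G_0/G_1=G_{0,n}/G_{1,n}$ for any $n$ with $G_{1,n}\ne0$.

Assume that $M\ne0$. On a transversal of type~$1$ contained in~$X$, we have
$G_{0,n}=-G_{1,n}$ for all~$n$; hence, $M$ vanishes on this line. Restrict all
polynomials to the quadric $x_0x_1=x_2x_3$ by the substitution
\[
(x_0,x_1,x_2,x_3)=(st,1,s,t).
\]
This quadric meets each coset of~$T_1$ at exactly two points. Since $M$ is
bihomogeneous, its restriction is nonzero. Furthermore, the restrictions of the
forms~$F_n$ have exactly $2N_1$ common zeros with $st\ne0$.

A monomial restricts to $s^{e_0+e_2}t^{e_0+e_3}$. The exponent of~$s$ lies in
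$[d-\kappa_2,d]$ for the monomials of~$G_0$ and in $[0,\kappa_2]$ for those
of~$G_1$. The same holds for~$t$, with $\kappa_3$ in place of~$\kappa_2$. Thus,
up to a monomial factor, $M$ restricts to a polynomial of bidegree at most
$(2\kappa_2,2\kappa_3)$. A general linear combination of the forms~$F_n$
restricts to a polynomial of bidegree at most $(d,d)$, and it has no common
component with~$M$ in the region $st\ne0$. By B\'ezout's theorem,
$N_1\le d(\kappa_2+\kappa_3)$. Using~\eqref{eq.Ni} for $i=2,3$, we obtain
\[
N_1+N_2+N_3\le2d^2+\kappa_2^2+\kappa_3^2\le\tfrac52d^2,
\]
contrary to our assumption.
\end{proof}

\begin{lemma}\label{lem.shape}
Each polynomial $G_m$ is either a multiple of $x_m^d$ or of the form
\[
x_m^{d-2}(\alpha x_0x_i+\beta x_jx_k)
\]
for some~$i$, where the term of the binomial that involves~$x_m$ has a nonzero
coefficient.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.ratio}, the function $G_0G_i/G_jG_k$ is invariant under both
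$T_j$ and~$T_k$. Hence, it is a rational function of~$w_i$.

Let $f$ be an irreducible polynomial that is not proportional to a coordinate
or to a binomial $x_0x_i-cx_jx_k$, and let $o_m$ be the multiplicity of~$f$
in~$G_m$. A rational function of~$w_i$ has neither a zero nor a pole along
$f=0$. Therefore, $o_0+o_i=o_j+o_k$ for all~$i$, so that the four numbers~$o_m$
are equal. They are zero, since $F$ is irreducible and is not proportional to
any~$G_m$.

Thus, $G_m$ is a product of coordinates and binomials as above. Each of these
factors, other than~$x_m$, vanishes at the $m$-th vertex. Since the
multiplicity of~$G_m$ at this vertex is at most one, there is at most one such
factor.
\end{proof}

\subsection{Proof of Theorem~\ref{th.tetra}}\label{proof.tetra}
By Lemma~\ref{lem.ratio}, the polynomials $G_0$ and~$G_i$ have their nonzero
$\ba_i$-components in the same degrees, and so do $G_j$ and~$G_k$. In
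particular, an edge through the $m$-th vertex lies in~$X$ if and only if $G_m$
vanishes on it. By Lemma~\ref{lem.shape}, the number of such edges at each
vertex is $0$ (if $G_m$ is a multiple of~$x_m^d$) or~$2$. Hence, the edges
contained in~$X$ form the empty set, a triangle, or a quadrilateral.

In the first case, $F$ is a combination of the powers~$x_m^d$, and $X$ is the
Fermat surface.

In the second case, let the triangle miss the vertex number~$0$. Then $G_0$ is
a multiple of~$x_0^d$, and so $G_i$ depends on $x_0$ and~$x_i$ only. By
Lemma~\ref{lem.shape}, $G_i$ is a multiple of $x_i^{d-1}x_0$. Thus, $x_0$
divides~$F$, which is impossible.

In the last case, we can assume that the two edges not contained in~$X$ are the
axes of~$\ba_1$. Then $G_m=x_m^rP_m(u,v)$ for some linear forms~$P_m$. Since
$G_0/G_1$ and $G_2/G_3$ are invariant under~$T_1$, whereas $u/v$ is not, the
form $P_1$ is proportional to~$P_0$ and $P_3$ is proportional to~$P_2$.
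Rescaling $x_1$ and~$x_3$, we arrive at~\eqref{eq.family}. \qed

\subsection{Proof of Theorem~\ref{th.gap}}\label{proof.gap}
By Lemma~\ref{lem.one}, the three congruences are distinct. If two of them were
not linked, their union with the third one would contain at most
$2d^2+O(d^{19/10})$ lines of~$X$, by Proposition~\ref{prop.two}. For large~$d$,
this contradicts the hypothesis. Hence, the axes are the edges of a
tetrahedron. Its four faces contain at most $4d$ lines of~$X$, and
Theorem~\ref{th.tetra} applies.

The numbers of lines are given by Theorem~\ref{th.family}, whose proof is
independent of this section. Each of the surfaces in question has at least
$3d^2-8d+4$ transversals (see Lemma~\ref{lem.standard}), so that it satisfies
the hypothesis for large~$d$. \qed

\begin{remark}\label{rem.sharp}
Let $d$ be even, and let $\phi(x,y):=x^d+\lambda x^{d/2}y^{d/2}+y^d$ for a
general~$\lambda$. The surface $\phi(x_0,x_1)=\phi(x_2,x_3)$ is nonsingular and
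has $N_1=d^2$ and $N_2=N_3=\frac12d^2$. Thus, the bound $\frac52d^2$ in
Theorem~\ref{th.tetra} cannot be replaced with anything smaller than~$2d^2$.
\end{remark}

\section{Almost Fermat surfaces}\label{S.family}

In this section, $r\ge5$ and $F=P\phi+Q\psi$, where $\phi:=x_0^r+x_1^r$ and
$\psi:=x_2^r+x_3^r$. We keep the notation of \S\ref{s.setup} and put
\[
\Sigma:=\{x_0^r=x_1^r,\ x_2^r=x_3^r\}\cap T.
\]
The vector fields $x_0\partial_0-x_1\partial_1$ and
$x_2\partial_2-x_3\partial_3$ span the kernel of the differential of $u/v$ at
each point of~$T$, and they take~$F$ to
\begin{equation}\label{eq.fields}
rP\cdot(x_0^r-x_1^r)\qquad\text{and}\qquad rQ\cdot(x_2^r-x_3^r).
\end{equation}
We also use the transformation
\begin{equation}\label{eq.sign}
(x_0:x_1:x_2:x_3)\mapsto(x_0:x_1:\epsilon x_2:\epsilon^{-1}x_3),\qquad
\epsilon^r=-1,
\end{equation}
which preserves $u$, $v$, and~$\Sigma$ and changes the sign of~$\psi$.

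\subsection{Singular points}

\begin{lemma}\label{lem.smooth}
The surface $X_{P,Q}$ is nonsingular if and only if $p_1q_2\ne0$ and the
form~$D$ in~\eqref{eq.D} has no multiple roots.
\end{lemma}

\begin{proof}
If $q_2=0$, the surface is singular along the line $x_0=x_1=0$; the case
$p_1=0$ is similar. If $P$ and~$Q$ are proportional, the surface is reducible
and $D$ has a multiple root. Thus, assume that $p_1q_2\ne0$ and that $P$, $Q$
are independent. Then $uvPQ\ne0$ at each root of~$D$.

There are no singular points outside~$T$. Indeed, on the face $x_0=0$ we have
\begin{equation}\label{eq.face}
F=x_2x_3(p_2x_1^r+q_2x_2^r+q_2x_3^r),
\end{equation}
and this curve is nonsingular away from the edges. On the edge $x_0=x_1=0$, the
form $F=q_2x_2x_3\psi$ has simple roots. On the edge $x_0=x_2=0$, the
derivatives
\[
\partial_0F=x_1(p_1x_1^r+q_1x_3^r),\qquad\partial_2F=x_3(p_2x_1^r+q_2x_3^r)
\]
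have no common zeros. The other faces and edges are symmetric to these.

Consider a singular point in~$T$. If $P=0$ at this point, then $Q\ne0$. In this
case $x_2^r=x_3^r$ by~\eqref{eq.fields}, and $F=2Qx_2^r\ne0$, a contradiction.
Hence $P\ne0$ and, similarly, $Q\ne0$, so that the point is in~$\Sigma$. The
curve $\Sigma$ is a union of cosets of~$T_1$, and $u/v\colon\Sigma\to\C^*$ is an
unramified covering. In view of~\eqref{eq.fields}, the singular points of the
surface are precisely the multiple zeros of $F|_\Sigma=2(Px_0^r+Qx_2^r)$.
On~$\Sigma$, we have
\[
D=(Px_0^r+Qx_2^r)(Px_0^r-Qx_2^r).
\]
The two factors have no common zeros and are interchanged by~\eqref{eq.sign}.
Thus, the first one has a multiple zero if and only if $D$ does.
\end{proof}

For the rest of the section, $X=X_{P,Q}$ is nonsingular.

\subsection{Standard lines}
A line is called \emph{standard} if it is a transversal or lies in a face of
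the tetrahedron. Any other line is called \emph{extra}.

\begin{lemma}\label{lem.standard}
One has $N_1=r^2$ and $N_2=N_3=r(r+2)$. The faces contain $4+2r\nu$ lines
of~$X$, where $\nu$ is the number of zeros among $p_2$, $q_1$. Thus, $X$ has
$3d^2-8d+8+2\nu(d-2)$ standard lines.
\end{lemma}

\begin{proof}
The extreme $\ba_1$-components of~$F$ are $p_1u\phi$ and $q_2v\psi$. Hence, the
transversals of type~$1$ in~$X$ are the $r^2$ lines $\phi=\psi=0$.

A transversal $x_2=\alpha x_0$, $x_3=\beta x_1$ of type~$2$ lies in~$X$ if and
only if
\[
P(1,\alpha\beta)+\alpha^rQ(1,\alpha\beta)
=P(1,\alpha\beta)+\beta^rQ(1,\alpha\beta)=0.
\]
These equations imply that $D(1,\alpha\beta)=0$. Conversely, each of the $r+2$
roots~$z$ of $D(1,z)$ gives $r$ solutions: $\alpha^r=-P(1,z)/Q(1,z)$ and
$\beta=z/\alpha$. Type~$3$ is symmetric to type~$2$.

Finally, $X$ contains the four edges $u=v=0$. The last factor
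in~\eqref{eq.face} is irreducible if $p_2\ne0$, and it splits into $r$ lines
other than the edges if $p_2=0$. The face $x_1=0$ is similar, and so are the
two remaining faces, with $q_1$ in place of~$p_2$.
\end{proof}

\subsection{Extra lines}\label{s.extra}
Let $l\subset X$ be an extra line. It cannot meet both axes of~$\ba_1$, and it
cannot meet just one of them either. Indeed, assume that $l$ meets $x_0=x_1=0$
at a point~$p$ and misses $x_2=x_3=0$. Then $x_2,x_3$ are coordinates on~$l$, so
that $v\psi$ has simple zeros. As $u$ has a double zero at~$p$ and $q_2\ne0$,
the form $Q\psi$ vanishes at~$p$ to order at most one. On the other hand,
$P\phi$ vanishes to order at least~$r$, which is a contradiction.

Thus, both $t:=x_0/x_1$ and $t':=x_2/x_3$ are coordinates on~$l$. Consider the
following subsets of~$l$:
\[
C:=\{u=0\},\quad C':=\{v=0\},\quad\Pi:=\{t^r=-1\},\quad\Pi':=\{t'^r=-1\}.
\]
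The sets $\Pi$ and $\Pi'$ are regular $r$-gons with respect to $t$ and~$t'$.

\begin{lemma}\label{lem.polygons}
There are a coordinate $\tau$ on~$l$ and a real number $\beta>1$ such that
\[
C=\{\pm\sqrt{-1}\},\qquad C'=\beta C,\qquad
\Pi=\{\tan\theta\mid\theta\in\Theta\},\qquad\Pi'=\beta\Pi,
\]
where $\Theta$ is $\frac\pi r\Z$ or $\frac\pi r(\Z+\frac12)$. The set
$S:=\Pi\cap(0,\infty)$ is a geometric progression with ratio~$\beta$.
\end{lemma}

\begin{proof}
We have $C\ne C'$, as otherwise $l$ would be a transversal of type $2$ or~$3$.
Hence, $u$ and~$v$ span a pencil of quadratic forms on~$l$, and $P$, $Q$ is
another basis of this pencil. The identity $P\phi=-Q\psi$ shows that $\Pi$
and~$\Pi'$ have at least $r-2\ge3$ common points. Therefore, they lie on the
same circle. The inversion in this circle interchanges the two points of~$C$,
as well as those of~$C'$. It follows that $C\cap C'=\varnothing$, so that $P$
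and~$Q$ are coprime on~$l$. Since $\phi$ and $\psi$ have simple zeros, so do
$P$ and~$Q$, and
\begin{equation}\label{eq.leftover}
\Pi\smallsetminus\Pi'=\{Q=0\},\qquad\Pi'\smallsetminus\Pi=\{P=0\}.
\end{equation}

Let $\iota$ be the deck involution of the double covering
$u/v\colon l\to\PP^1$. It interchanges the points of~$C$; hence, it has the
form $t\mapsto c^2/t$. It also interchanges two points of~$\Pi$; hence,
$c^{2r}=1$. Define $\tau$ by
\[
t=c\,\frac{1+\sqrt{-1}\,\tau}{1-\sqrt{-1}\,\tau}.
\]
Then $\iota$ is $\tau\mapsto-\tau$, and $C$ and $\Pi$ are as stated. The same
argument shows that $C'$ and~$\Pi'$ have a similar form in a coordinate
$\tau/\beta$. Since the two circles coincide, $\beta$ is real, and we can take
$\beta>0$. Since $C\ne C'$, we have $\beta\ne1$; replacing $\tau$ with $1/\tau$
if necessary, we can assume that $\beta>1$.

The point $\tau=0$ is fixed by~$\iota$, so it is not a zero of $P$ or~$Q$. By
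\eqref{eq.leftover}, it belongs to both polygons or to neither. Hence, the
set~$\Theta$ is the same for both, and $\Pi'=\beta\Pi$. Finally,
\eqref{eq.leftover} implies that $S\smallsetminus\beta S$ has exactly one
element, which means that $S$ is a geometric progression with ratio~$\beta$.
\end{proof}

\begin{lemma}\label{lem.types}
An extra line is of one of the following three kinds:
\begin{enumerate}
\item $r=6$, $\beta=3$, and $S=\{1/\sqrt3,\sqrt3\}$;
\item $r=6$, $\beta=2+\sqrt3$, and $S=\{1/\beta,1,\beta\}$;
\item $r=8$, $\beta=1+\sqrt2$, and $S=\{1/\beta,1,\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=\pi/r$. For $0<\theta<\pi/2$, the product
\[
\tan(\theta-\delta)\tan(\theta+\delta)
=\frac{\tan^2\theta-\tan^2\delta}{1-\tan^2\theta\tan^2\delta}
\]
equals $\tan^2\theta$ only if $\theta=\pi/4$. Hence, $|S|\le3$, and $1\in S$ if
$|S|=3$. This leaves the three cases listed and the case $r=5$, $|S|=2$.

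Let $r=5$. The substitution $\tau\mapsto-1/\tau$ changes the sign of~$t$.
Hence, the points with $t^5=1$ and $\tau\in(0,\infty)$ form the set $S^{-1}$;
similarly, those with $t'^5=1$ form the set $\beta S^{-1}$. These two sets have
a common point~$p$, and $p\in\Sigma$. By~\eqref{eq.fields}, the differential
of~$F$ at~$p$ vanishes on the kernel of the differential of $u/v$. It also
vanishes on the tangent to~$l$, which is not in this kernel, since $p$ is not
fixed by~$\iota$. Thus, $X$ is singular at~$p$, a contradiction.
\end{proof}

\subsection{The three exceptional surfaces}\label{s.exceptional}
Let $\mathcal G\subset\operatorname{PGL}_4$ be generated by the transpositions
$x_0\leftrightarrow x_1$, $x_2\leftrightarrow x_3$ and by the diagonal
transformations that preserve each of $\phi$, $\psi$ up to a factor. This group
acts on the family~\eqref{eq.family} and preserves the ratio $p_2q_1/p_1q_2$.
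It is an extension by~$T_1$ of the product of the dihedral symmetry groups of
the two polygons.

Fix one of the three kinds in Lemma~\ref{lem.types} and consider all lines
$l\subset\PP^3$, disjoint from the axes of~$\ba_1$, on which the quadruple
$(C,C',\Pi,\Pi')$ is of this kind. The quadruple determines $t$ and~$t'$ up to
the dihedral symmetries, and $T_1$ acts simply transitively on the lines with a
given relation between $t$ and~$t'$. Hence, these lines form one
$\mathcal G$-orbit. The stabilizer of a line is the group of its projective
transformations preserving each of the four sets. It is $\{\tau\mapsto\pm\tau\}$,
of order~$2$.

Each of these lines lies in exactly one surface~\eqref{eq.family}. Indeed, the
pairs in~\eqref{eq.leftover} are invariant under $\tau\mapsto-\tau$, so they
are cut out by members of the pencil spanned by $u$ and~$v$. The identity
$P\phi=-Q\psi$ then determines $(P,Q)$ up to a common factor.

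To find this surface, let $\tau=\tau_0/\tau_1$ and consider the linear involution
\[
\sigma(\tau_0,\tau_1):=(\beta^{1/2}\tau_1,\beta^{-1/2}\tau_0).
\]
As $r$ is even, we have $\Pi^{-1}=\Pi$, so that $\sigma$ takes $(C,\Pi)$ to
$(C',\Pi')$. Choose linear forms $x_0,x_1$ such that
$x_0x_1=\tau_0^2+\tau_1^2$ and $x_0^r+x_1^r$ vanishes on~$\Pi$, and put
$x_2:=x_0\circ\sigma$, $x_3:=x_1\circ\sigma$. On this line,
$v=\beta^{-1}\tau_0^2+\beta\tau_1^2$. The set $\Pi\smallsetminus\Pi'$ is
$\{\pm s\}$, where $s:=\min S$, and it is cut out by
\[
Q:=v-\mu u,\qquad\mu:=\frac{s^2+\beta^2}{\beta(s^2+1)}.
\]
Then $\Pi'\smallsetminus\Pi$ is cut out by $P:=Q\circ\sigma=u-\mu v$. The forms
$P\phi$ and $Q\psi$ are proportional and are interchanged by~$\sigma$. Hence,
they agree up to sign, and the sign can be adjusted by~\eqref{eq.sign}. In the
three cases of Lemma~\ref{lem.types}, we obtain
\[
\mu=7/3,\qquad\mu=7/2,\qquad\mu=3/\sqrt2.
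\]

These surfaces are nonsingular. With $g:=u/v+v/u$, we have
\[
D=(u^2-v^2)(uv)^3(g-\mu)(g^2-\mu g-2)
\]
if $r=6$, and
\[
D=(u^2-v^2)(uv)^4\bigl(g^2-(1+\mu)g+\mu-1\bigr)\bigl(g^2+(1-\mu)g-\mu-1\bigr)
\]
if $r=8$. For real $\mu>2$, the polynomials in~$g$ have simple roots other than
$\pm2$. They have no common roots, as they come from the coprime factors
$Pu^{r/2}\pm Qv^{r/2}$ of~$D$. Thus, Lemma~\ref{lem.smooth} applies.

It remains to count the extra lines. The ratio $p_2q_1/p_1q_2=\mu^2$
distinguishes the two surfaces with $r=6$, so each surface has extra lines of
one kind only. Since a line determines the surface, these lines form one orbit
of the stabilizer of the surface in~$\mathcal G$. This stabilizer is generated
by the two transpositions and the diagonal matrices
$\operatorname{diag}(1,\xi\eta,\xi,\eta)$ with $\xi^r=\eta^r=1$; its order is
$4r^2$. Hence, there are exactly $2r^2$ extra lines.

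\subsection{Proof of Theorem~\ref{th.family}}\label{proof.family}
The standard lines are counted in Lemma~\ref{lem.standard}. By
Lemma~\ref{lem.types} and \S\ref{s.exceptional}, extra lines occur in the three
exceptional surfaces only, where the totals are $136+72=208$ for $d=8$ and
$228+128=356$ for $d=10$.

The conditions of Lemma~\ref{lem.smooth} hold for $P=u$, $Q=v$. Hence, cases
(1), (2), and~(3) of the theorem are nonempty and have dimension $1$, $2$,
and~$3$ in the space of coefficients $(p_1:p_2:q_1:q_2)$. It remains to show
that the classes of projective equivalence in this space have dimension one.

If a projective transformation~$g$ takes $X$ to a member of the family, then
$g^{-1}$ takes the four edges $u=v=0$ to lines of~$X$. There are finitely many
such lines; hence, $g$ belongs to one of finitely many cosets of the diagonal
torus. Two transformations in the same coset differ by an element
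of~$\mathcal G$, as one sees by comparing the coefficients of $x_0^{r+1}x_1$,
$x_0x_1^{r+1}$ and those of $x_2^{r+1}x_3$, $x_2x_3^{r+1}$. Thus, each class is
a finite union of orbits of the one-dimensional group~$\mathcal G$. These
orbits are infinite, since $T_1$ changes the ratio $p_1/q_2$. \qed

\begin{thebibliography}{10}

\bibitem{BR}
Th.~Bauer and S.~Rams, \emph{Counting lines on projective surfaces}, Ann. Sc.
Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 1285--1299.

\bibitem{BS}
S.~Boissi\`ere and A.~Sarti, \emph{Counting lines on surfaces}, Ann. Sc. Norm.
Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 39--52.

\bibitem{CHM}
L.~Caporaso, J.~Harris, and B.~Mazur, \emph{How many rational points can a
curve have?}, The moduli space of curves, Progr. Math., vol. 129, Birkh\"auser,
Boston, 1995, pp.~13--31.

\bibitem{Degtyarev}
A.~Degtyarev, \emph{Lines in supersingular quartics}, J. Math. Soc. Japan
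\textbf{74} (2022), 973--1019.

\bibitem{DIS}
A.~Degtyarev, I.~Itenberg, and A.~S. Sert\"oz, \emph{Lines on quartic
surfaces}, Math. Ann. \textbf{368} (2017), 753--809.

\bibitem{Rams}
S.~Rams, \emph{Projective surfaces with many skew lines}, Proc. Amer. Math.
Soc. \textbf{133} (2005), 11--13.

\bibitem{RS}
S.~Rams and M.~Sch\"utt, \emph{64 lines on smooth quartic surfaces}, Math. Ann.
\textbf{362} (2015), 679--698.

\bibitem{Segre}
B.~Segre, \emph{The maximum number of lines lying on a quartic surface}, Quart.
J. Math., Oxford Ser. \textbf{14} (1943), 86--96.

\bibitem{SSZ}
A.~Sheffer, E.~Szab\'o, and J.~Zahl, \emph{Point-curve incidences in the
complex plane}, Combinatorica \textbf{38} (2018), 487--499.

\bibitem{YZ}
X.~Yu and Z.~Zhu, \emph{A smooth quintic surface with 85 lines and Picard
number 43}, arXiv:2609.26862, 2026.

\end{thebibliography}

\end{document}
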